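\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A proof of the two Kolmogorov laws of two-dimensional turbulence in a long periodic box}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Kolmogorov laws $S_3=\eta r^3/8$ and $S_3=3\varepsilon r/2$ of the double
cascade have been observed together in simulations, but their derivations rest
on an unproved hypothesis about the dissipation. We prove both laws with no
hypothesis on the solution. The flow obeys the Navier--Stokes equations, with
any positive viscosity, in a periodic box of fixed width and large length. The
vorticity forcing is white in time and its spatial correlation is Gaussian, or
more generally has a nonzero integral. The result covers every stationary state
at weak friction, as well as the frictionless flow started from rest. The
third-order structure function converges to an explicit curve, and both
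inertial ranges widen as a power of the largest available scale. The transfer
is carried by a random shear that is built up by the large-scale tail of the
forcing, and the spectra are not those of Kraichnan.
\end{abstract}

\maketitle

\begin{quote}
``\dots all moving to and fro in one and the same Straight Line, and, as nearly
as I could judge, with the same velocity.'' \\
The vision of Lineland, in {\it Flatland} by E.A. Abbott
\end{quote}

A plane flow stirred at a scale $\ell_f$ is expected to send its energy to
larger scales and its enstrophy to smaller ones \cite{K67}. The sharpest
expression of this picture is a pair of laws for the third-order longitudinal
structure function \cite{bernard,lindborg,yakhot}: $S_3=\frac32\varepsilon r$
for $r\gg\ell_f$ and $S_3=\frac18\eta r^3$ for $r\ll\ell_f$, where
$\varepsilon$ and $\eta$ are the two fluxes. Boffetta and Musacchio \cite{BM10}
observed both in a single simulation at resolution $32768^2$. From the trend of
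their runs they inferred that the double cascade is recovered when the two
ranges become infinite.

That inference has remained without proof. Bedrossian, Coti Zelati,
Punshon-Smith and Weber \cite{BCPW} derived the two laws from a hypothesis of
weak anomalous dissipation. Dudley \cite{dudley} gave necessary and sufficient
conditions for them, and the conditional theory has since been extended to
other models \cite{CHS,LLW}. An unconditional law is known for a passive scalar
\cite{BBP}, but to our knowledge none has been published for the vorticity. The
obstacle is to show that the nonlinearity really empties the forced scales.

A strong shear is one way to empty them. In the quasi-linear theory of
condensates, the mean flow stretches the injected vortices, takes their energy
and passes their enstrophy to small scales \cite{laurie,FGS}. Nonlinear
corrections have been computed perturbatively for an imposed uniform shear
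\cite{KL}, and rigorous stability results exist for Couette flow with small
noise \cite{AB}. In these works the shear is imposed or presupposed, and the
fluctuations are treated as weak.

Here we show that the Gaussian-correlated forcing written in
Ref.~\cite{BM10} produces such a shear by itself when the box is long, and we
deduce both laws for the full nonlinear equations. No mean flow is prescribed
and the forcing need not be weak. The shear is random and changes sign, and we
cannot exclude rare regions of violent motion. The main point of the proof is
that the quiet regions already dissipate all the injected enstrophy, so that
none is left for the others.

The vorticity $\omega=\partial_xu_y-\partial_yu_x$ of an incompressible flow
with zero mean velocity, in a periodic box $L_x\times L_y$, evolves according to
\begin{equation}
\partial_t\omega+{\bf u}\cdot\nabla\omega=\nu\nabla^2\omega-\alpha\omega+f ,
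\qquad \nu>0,\quad \alpha\ge0 .
\label{eq:ns}
\end{equation}
The forcing is a centered Gaussian field with covariance
\begin{equation}
2\,\delta(t-t')\sum_{{\bf k}\ne0}\eta_{\bf k}\cos{\bf k}\cdot({\bf x}-{\bf x}') ,
\qquad \eta_{\bf k}=\frac{\hat\Phi({\bf k})}{L_xL_y} .
\label{eq:force}
\end{equation}
The function $\hat\Phi\ge0$ is fixed, even and continuous, and it decays faster
than any power. We require that
\begin{equation}
\hat\Phi(0)>0 ,
\label{eq:tail}
\end{equation}
and that $\hat\Phi$ does not vanish on all the lines $k_x=2\pi n/L_x$,
$n=\pm1,\pm2,\dots$ The correlation $F\delta(t)\exp(-r^2/\ell_f^2)$ of
Ref.~\cite{BM10} corresponds to
$\hat\Phi=\frac{\pi}{2}F\ell_f^2e^{-k^2\ell_f^2/4}$ and meets both
requirements. The total enstrophy input is $\eta=\sum\eta_{\bf k}$. The inputs
into the modes that are not parallel flows along $x$ are
\[
\eta_*=\sum_{k_x\ne0}\eta_{\bf k},\qquad
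\varepsilon_*=\sum_{k_x\ne0}\frac{\eta_{\bf k}}{k^2} .
\]
Both have finite positive limits as $L_y\to\infty$.

We treat two regimes together. In the first, the flow is in any statistically
stationary state, $\langle\cdot\rangle$ is the average over space and
realizations, and we set $T=\infty$. In the second, the fluid starts from rest
and $\langle\cdot\rangle$ also includes the average over $0\le t\le T$. With
$\alpha=0$ this is the quasi-stationary regime. Stationary states exist, and in
both regimes the Sobolev norms of the solution have finite moments \cite{KS},
which justifies the use of It\^o's formula below. We define
$S_3(r)=\langle(\delta{\bf u}\cdot{\bf r}/r)^3\rangle$, with a further average
over the direction of ${\bf r}$.

The largest scale available to the flow is measured by
\[
\Lambda=\frac{2\pi}{L_x}\min\left\{L_y,\ (\nu/\alpha)^{1/2},\ (\nu T)^{1/2}\right\} .
\]
From now on we use units in which $L_x=2\pi$ and $\nu=1$, and we suppose
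$\Lambda\ge2$. The letters $C$ and $c$ denote positive constants that depend
only on $\hat\Phi$ in these units. They may thus depend on the viscosity and
the width, but not on $L_y$, $\alpha$, $T$, $r$ or the choice of stationary
state.

{\it Theorem. Let $\gamma=1/450$ and
$G(x)=12x^{-2}\left[1-8J_2(x)/x^2\right]$. In both regimes, for all $r>0$,
\begin{equation}
\Big|S_3(r)-\frac{r^3}{8}\sum_{k_x\ne0}\eta_{\bf k}\,G(kr)\Big|
\le C\,(r+r^3)\,\Lambda^{-\gamma} .
\label{eq:main}
\end{equation}
In particular, for large $\Lambda$,
\begin{align}
S_3(r)&=\tfrac18\eta_*r^3\left[1+O(r^2+\Lambda^{-\gamma}r^{-2})\right]
&&\text{for } r\le1,
\label{eq:direct}\\
S_3(r)&=\tfrac32\varepsilon_*r\left[1+O(r^{-2}+\Lambda^{-\gamma}r^{2})\right]
&&\text{for } r\ge1 .
\label{eq:inverse}
\end{align}
Moreover, at each fixed $k>0$ the spectral fluxes of enstrophy and energy
satisfy, as $\Lambda\to\infty$,
\begin{equation}
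\Pi_Z(k)=\sum_{q\le k,\ q_x\ne0}\eta_{\bf q}+o(1),\qquad
\Pi_E(k)=-\sum_{q>k,\ q_x\ne0}\frac{\eta_{\bf q}}{q^2}+o(1).
\label{eq:fluxes}
\end{equation}}

The two laws therefore hold simultaneously, on the ranges
$\Lambda^{-\gamma/2}\ll r\ll1$ and $1\ll r\ll\Lambda^{\gamma/2}$. We have made
no attempt to optimize $\gamma$.

We begin with the exact relation between $S_3$ and the dissipation, which is
known in various forms \cite{bernard,XB,BCPW}. Write ${\bf k}=(n,l)$, with $n$
an integer and $l\in(2\pi/L_y)\mathbb Z$, and put
\[
D_{\bf k}=k^2\langle|\omega_{\bf k}|^2\rangle+b_{\bf k},\qquad
b_{\bf k}=\alpha\langle|\omega_{\bf k}|^2\rangle
+\frac{\mathbb E|\omega_{\bf k}(T)|^2}{2T}\ge0 .
\]
The last term is absent in a stationary state. By It\^o's formula, advection
feeds enstrophy into the mode ${\bf k}$ at the mean rate
${\cal T}_{\bf k}=D_{\bf k}-\eta_{\bf k}$. Thus
$\Pi_Z(k)=-\sum_{q\le k}{\cal T}_{\bf q}$ and
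$\Pi_E(k)=\sum_{q>k}{\cal T}_{\bf q}/q^2$. Conservation of energy gives
$\sum{\cal T}_{\bf k}/k^2=0$, and conservation of enstrophy gives
\begin{equation}
\sum_{\bf k}D_{\bf k}=\langle|\nabla\omega|^2\rangle+b=\eta\le C,
\qquad b=\sum_{\bf k}b_{\bf k} .
\label{eq:budget}
\end{equation}
This budget is the only a priori bound that we use.

The K\'arm\'an--Howarth--Monin identity reads
$\nabla_{\bf r}\cdot\langle\delta{\bf u}|\delta{\bf u}|^2\rangle
=4\sum{\cal T}_{\bf k}k^{-2}\cos{\bf k}\cdot{\bf r}$. The direction average $Y$
of $\langle|\delta{\bf u}|^2\delta{\bf u}\cdot{\bf r}/r\rangle$ is therefore
$Y=4\sum{\cal T}_{\bf k}J_1(kr)/k^3$. Incompressibility implies
$\partial_i\partial_j\partial_p\langle\delta u_i\delta u_j\delta u_p\rangle=0$.
Testing this against $(r_0^2-r^2)_+^3$ and differentiating in $r_0$ gives
$(r^3S_3)'=3r^2Y$, with no need for isotropy. Integrating, and using
$\sum{\cal T}_{\bf k}/k^2=0$, we find
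\begin{equation}
S_3(r)=\frac{r^3}{8}\sum_{\bf k}(\eta_{\bf k}-D_{\bf k})\,G(kr) .
\label{eq:S3}
\end{equation}

We need some properties of $G$. By Poisson's integral, $8J_2(x)/x^2$ is the
Fourier transform of the probability density
$\beta(s)=\frac{8}{3\pi}(1-s^2)_+^{3/2}$, whose variance is $1/6$. Hence
\[
G(x)=\int6s^2\beta(s)\,\frac{2(1-\cos xs)}{(xs)^2}\,ds .
\]
This is an average of transforms of triangular distributions, so $G$ is the
transform of a probability measure on $[-1,1]$. It follows that
\begin{equation}
0\le G(x)\le24/x^2,\qquad 0\le1-G(x)\le x^2/2 .
\label{eq:G}
\end{equation}
Let $\|\cdot\|_1$ denote the total variation of a measure. Since
$x^2G=12(1-\hat\beta)$, the function $l\mapsto G(lr)$ is the transform of an
even measure $\mu$ with
\begin{equation}
\|\mu\|_1=1,\qquad \|\mu''\|_1=24/r^2 .
\label{eq:mu}
\end{equation}
Equations (\ref{eq:direct}) and (\ref{eq:inverse}) follow from
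(\ref{eq:main}), by (\ref{eq:G}) and by $|J_2|\le1$ respectively. In view of
(\ref{eq:S3}), we have to show that $D_{\bf k}$ vanishes at finite wavenumbers
for $n\ne0$, and that it matches $\eta_{\bf k}$ for $n=0$.

We separate the flow into its average over $x$, denoted by a bar, and a
remainder:
\[
\omega=\Omega(y,t)+w,\qquad {\bf u}=(U,0)+{\bf v},\qquad
\Omega=\overline\omega=-\partial_yU .
\]
Averaging (\ref{eq:ns}) over $x$ gives
\begin{equation}
\partial_t\Omega=\partial_y^2\Omega-\alpha\Omega+\partial_y^2\tau+\overline f,
\qquad \tau=\overline{v_xv_y} .
\label{eq:mean}
\end{equation}
Because $w$ contains only modes with $|n|\ge1$, we have
$\langle|\tau|\rangle\le\langle w^2\rangle\le\langle|\nabla\omega|^2\rangle\le C$.

To obtain bounds independent of $L_y$ we use weighted local norms, as in the
deterministic theory of flows in a strip \cite{AZ,GS}. Continue all fields
periodically to the whole $y$ axis. Given a position $y$, let $s$ be the
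displacement from it, and set $\|h\|^2=\int\overline{h^2}(y+s)\,ds$. We use the
window $\zeta(s)=1/[2\cosh(s/2)]$, which satisfies
\[
\int\zeta^2ds=1,\qquad |\zeta'|,\,|\zeta''|\le\zeta\le1,\qquad
\zeta(s)\le e^{|s-s'|/2}\zeta(s') .
\]
The local enstrophy of the remainder and the local dissipation are the random
functions of $(y,t)$
\[
z=\|\zeta w\|^2,\qquad P=\|\zeta^{1/4}\nabla\omega\|^2 .
\]
They obey $z\le\|\zeta^{1/4}w\|^2\le P$, $\langle z\rangle=\langle w^2\rangle$
and $\langle P\rangle\le C$.

Two bounds follow from the Biot--Savart law. Each Cartesian component of the
$n$-th harmonic of ${\bf v}$ in $x$ is bounded by
$\frac12e^{-|n||\cdot|}*|w_n|$. The Schwarz inequality then gives
\[
\sup\zeta^{5/8}|{\bf v}|\le C\sum_{n\ne0}|n|^{-1/2}\|\zeta^{5/8}w_n\|
\le C\Big(\sum_{n\ne0}|n|\,\|\zeta^{5/8}w_n\|^2\Big)^{1/2}
\le Cz^{1/4}P^{1/4},
\]
and therefore
\begin{equation}
\|\zeta\,{\bf v}\cdot\nabla\omega\|\le Cz^{1/4}P^{3/4}\le CP .
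\label{eq:nl}
\end{equation}
In the same way $|\tau(y)|\le E(y)$, where
$E=e^{-|\cdot|/4}*\overline{w^2}$. Since $E(y+s)\le e^{|s|/4}E(y)$, we get
$\|\zeta\tau\|\le CE(y)$. By Minkowski's inequality, for any finite measure
$\chi$ in $y$,
\begin{equation}
\big\langle\|\zeta\,(\chi*\tau)\|\big\rangle\le C\|\chi\|_1\langle w^2\rangle .
\label{eq:tau}
\end{equation}

For a process $X(y,t)$ we write $\dot X$ for its It\^o drift, and we call the
rate of its quadratic variation its variance rate. If $X$ is bounded, then
\begin{equation}
|\langle\dot X\rangle|\le2\sup|X|/T .
\label{eq:drift}
\end{equation}
The symbol ${\rm Prob}$ stands for the average $\langle\cdot\rangle$ of an
indicator function.

The first step of the proof shows that the shear is large almost everywhere.
Let $p_t$ be the heat kernel in $y$, with transform $e^{-tl^2}$, and define the
local shear $m=p_1*\Omega$. We claim that for $\lambda\ge1$
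\begin{equation}
{\rm Prob}(|m|\le\lambda)\le
C\left(\lambda\Lambda^{-1/2}+\lambda^{-1}\log\Lambda\right).
\label{eq:shear}
\end{equation}
Starting from rest, (\ref{eq:mean}) gives $m=m_G+m_N$. Here $m_G$ is the
Gaussian response to $\overline f$, and
\[
m_N(t)=\int_0^te^{-\alpha t'}\,p''_{1+t'}*\tau(t-t')\,dt' .
\]
On a circle of length $L_y$ the $L^1$ norm of $p_t''$ is at most
$Ct^{-1}e^{-t/L_y^2}$. The time integral is thus cut off at
$t'\sim\Lambda^2$, and
$\langle|m_N|\rangle\le C\langle|\tau|\rangle\log\Lambda\le C\log\Lambda$.
The variance of $m_G(y,t)$ is
\[
\sum_{l\ne0}\frac{\hat\Phi(0,l)}{2\pi L_y}\,e^{-2l^2}\,
\frac{1-e^{-2(\alpha+l^2)t}}{\alpha+l^2} .
\]
Put $\Lambda_t=\min(\Lambda,t^{1/2})$. At least $L_y/\Lambda_t$ modes satisfy
$2\pi\le l\Lambda_t\le6\pi$. Once $\Lambda_t$ exceeds a constant,
(\ref{eq:tail}) shows that each of them contributes at least
$c\Lambda_t^2/L_y$, so the variance is at least $c\Lambda_t$. Hence
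$|m_G|\le2\lambda$ has probability at most $C\lambda\Lambda_t^{-1/2}$, a bound
that is trivial for smaller $\Lambda_t$. The average of $\Lambda_t^{-1/2}$ over
$[0,T]$ is at most $C\Lambda^{-1/2}$. If $|m|\le\lambda$, then either
$|m_G|\le2\lambda$ or $|m_N|>\lambda$, and (\ref{eq:shear}) follows by Markov's
inequality. In a stationary state the same argument applies with
$t\to\infty$, since the contribution of the initial datum decays.

The second step shows that a large shear depletes $w$, in the sense that
\begin{equation}
a\equiv\left\langle\frac{z}{(1+z)^{1/2}}\right\rangle\le C\Lambda^{-1/9} .
\label{eq:a}
\end{equation}
Around a given $y$ write $U(y+s)=U(y)-ms+\tilde U(s)$. The Schwarz inequality
gives $|\Omega(y+s)-\Omega(y)|\le|s|^{1/2}\zeta(s)^{-1/4}P^{1/2}$. It follows
that $|\Omega(y)-m|\le CP^{1/2}$ and
$|\tilde U|\le C(1+|s|)^{3/2}\zeta^{-1/4}P^{1/2}$, so that
$\|\zeta\tilde U\partial_xw\|\le CP$. The windowed field $g=\zeta w$ obeys
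\[
\partial_tg=[ms-U(y)]\,\partial_xg+\nabla^2g+\rho+\zeta(f-\overline f),
\]
where
\[
\rho=-\zeta\tilde U\partial_xw
-\zeta\left({\bf v}\cdot\nabla\omega-\overline{{\bf v}\cdot\nabla\omega}\right)
-2\zeta'\partial_yw-\zeta''w-\alpha g .
\]
By (\ref{eq:nl}) we have $\|\rho\|\le C(1+P)$. Also $\|\nabla g\|^2\le CP$.

We now borrow the arctangent multiplier from the stability theory of Couette
flow (see, e.g., \cite{BVW}). Let $\hat g(n,l)$ be the Fourier transform of $g$
on the infinite cylinder, where $l$ is continuous and $n\ne0$. Define
\[
I=\sum_n\int\arctan\frac ln\;|\hat g|^2\,\frac{dl}{2\pi},\qquad
Q=\sum_n\int\frac{n^2}{n^2+l^2}\,|\hat g|^2\,\frac{dl}{2\pi} .
\]
Then $|I|\le\pi z/2$, and the Schwarz inequality gives
$z^2\le Q\|\nabla g\|^2\le CQP$. The term $U(y)\partial_xg$ changes neither $I$
nor $z$. The term $ms\,\partial_xg$ acts on $\hat g$ as $-mn\,\partial_l$. It
conserves $z$ and, after an integration by parts in $l$, contributes $mQ$ to
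$\dot I$. Viscosity, $\rho$ and the It\^o term contribute at most
$C(P+z^{1/2}\|\rho\|+1)$ to either drift. Thus
\[
|\dot I-mQ|+|\dot z|\le C(1+z^{1/2})(1+P),
\]
and the variance rates of $I$ and $z$ are at most $Cz$. Consequently the
bounded ratio $I/(1+z)$ has drift $mQ/(1+z)+O(1+P)$ and a bounded variance
rate.

The sign of the shear is removed by the factor $\sigma(m)=m(1+m^2)^{-1/2}$,
which is bounded together with its derivatives. The variance rate of $m$ is
bounded, and (\ref{eq:mean}) and (\ref{eq:budget}) give
\[
\langle|\dot m|\rangle\le C\langle|\partial_y\Omega|\rangle
+\alpha\langle|\Omega|\rangle+C\langle|\tau|\rangle\le C .
\]
Applying (\ref{eq:drift}) to $X=\sigma(m)I/(1+z)$, we obtain
\[
\left\langle m\,\sigma(m)\,\frac{Q}{1+z}\right\rangle\le C .
\]
On the set $|m|\ge\lambda\ge1$ we have $m\sigma(m)\ge\lambda/2$ and
$z(1+z)^{-1/2}\le C[PQ/(1+z)]^{1/2}$. This set therefore contributes at most
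$C\lambda^{-1/2}$ to $a$. Its complement contributes at most
$\langle z\rangle^{1/2}\,{\rm Prob}(|m|\le\lambda)^{1/2}$. With
$\lambda=\Lambda^{1/4}$ and (\ref{eq:shear}) we find
$a\le C\Lambda^{-1/8}(\log\Lambda)^{1/2}$, which implies (\ref{eq:a}).

The bound (\ref{eq:a}) makes $w$ small in probability. This does not yet
control $S_3$, because rare intense regions might carry a finite part of
$\langle w^2\rangle$. The third step is a lower bound on the dissipation that
takes place outside such regions.

Let $1\le R\le\Lambda^{1/2}$. Let $\kappa$ be an even finite measure in $y$
such that $\|\kappa''\|_1<\infty$ and $|1-\hat\kappa(l)|\le2\min(1,R|l|)$. We
remove the large-scale shear from the vorticity by defining
\[
\theta=\omega-\kappa*\Omega,\qquad V=\|\zeta\theta\|^2\ge z,\qquad
\eta_\theta=\eta_*+\sum_{l\ne0}[1-\hat\kappa(l)]^2\eta_{(0,l)} .
\]
By (\ref{eq:budget}), $\langle V\rangle=\langle\theta^2\rangle\le CR^2$. Put
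$M=R^3$ and $\Gamma(V)=MV/(M+V)$. The derivative $\Gamma'=M^2/(M+V)^2$ lies
between $0$ and $1$, and it selects the regions where $V\lesssim M$. We claim
that
\begin{equation}
\big\langle\Gamma'(V)\,\|\zeta\nabla\theta\|^2\big\rangle\ge\eta_\theta
-C\left(R^{-1}+R^{15/8}\Lambda^{-1/36}
+R^{3/2}\|\kappa''\|_1\langle w^2\rangle\right).
\label{eq:local}
\end{equation}

Indeed, (\ref{eq:ns}) and (\ref{eq:mean}) give
\[
\partial_t\theta+U\partial_x\theta=\nabla^2\theta-\alpha\theta-N
+f-\kappa*\overline f,\qquad N={\bf v}\cdot\nabla\omega+\kappa''*\tau .
\]
The term $U\partial_x\theta$ does not affect $V$, so that
\[
\dot V=2\eta_\theta-2\|\zeta\nabla\theta\|^2+\partial_y^2V-2\alpha V
-2\int\zeta^2\,\overline{\theta N}\,ds .
\]
The variance rate of $V$ is at most $8\eta_\theta V$. We apply
(\ref{eq:drift}) to $\Gamma(V)$, which is bounded by $M$. The diffusion term
has a favorable sign, because $\Gamma$ is concave:
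$\langle\Gamma'\partial_y^2V\rangle=-\langle\Gamma''(\partial_yV)^2\rangle\ge0$.
Furthermore $1-\Gamma'\le2V/M$ and $V|\Gamma''|\le2V/M$. Hence
\[
\big\langle\Gamma'\|\zeta\nabla\theta\|^2\big\rangle\ge\eta_\theta
-C\left(\alpha+\frac1M\right)\langle V\rangle-\frac MT
-\big\langle\Gamma'V^{1/2}\|\zeta N\|\big\rangle .
\]
Since $\alpha$ and $1/T$ are at most $\Lambda^{-2}\le R^{-4}$, the second and
third terms on the right are $O(1/R)$. In the last term, the part with
$\kappa''*\tau$ is at most $CM^{1/2}\|\kappa''\|_1\langle w^2\rangle$, by
(\ref{eq:tau}) and $\Gamma'V^{1/2}\le M^{1/2}$. For the part with
${\bf v}\cdot\nabla\omega$, we note that
$(\Gamma')^4V^2(1+z)^{1/2}\le M^{5/2}$. Then (\ref{eq:nl}) and H\"older's
inequality give the bound
\[
C\big\langle\Gamma'V^{1/2}z^{1/4}P^{3/4}\big\rangle
\le C\big\langle(\Gamma')^4V^2z\big\rangle^{1/4}\langle P\rangle^{3/4}
\le CM^{5/8}a^{1/4} .
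\]
Inserting $M=R^3$ and (\ref{eq:a}) proves (\ref{eq:local}).

\begin{table}
\begin{tabular}{lcc}
 & First use & Second use \\ \hline
$1-\hat\kappa(l)$ & $1-e^{-R^2l^2}$ &
 $(1-e^{-R^2l^2})[1\pm\hat\mu(l)/2]^{1/2}$ \\
$R$ & $\Lambda^{1/90}$ & $\Lambda^{1/450}$ \\
Bound on $\|\kappa''\|_1$ & $CR^{-2}$ & $CR^{-2}+\|\mu''\|_1$ \\
Bound on $\langle w^2\rangle$ & $C$ & $C\Lambda^{-1/180}$ \\
Resulting error & $C\Lambda^{-1/180}$ & $C(1+\|\mu''\|_1)\Lambda^{-1/450}$ \\ \hline
\end{tabular}
\caption{Parameters for the two uses of (\ref{eq:local}). The last row bounds
the quantity subtracted from $\eta_\theta$.}
\label{table1}
\end{table}

The last step compares (\ref{eq:local}) with the global budget. We do this
twice, with the parameters of Table~\ref{table1}. In both cases we need the
estimate
\begin{equation}
\sum_{l\ne0}e^{-R^2l^2}\eta_{(0,l)}\le C/R ,
\label{eq:low}
\end{equation}
which holds because $\eta_{(0,l)}\le C/L_y$.

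In the first use $\kappa=p_{R^2}$. Then $\eta_\theta\ge\eta-C/R$ by
(\ref{eq:low}), and the left side of (\ref{eq:local}) is at least
$\eta-C\Lambda^{-1/180}$. On the other hand,
$\langle\|\zeta\nabla\theta\|^2\rangle\le\langle|\nabla\omega|^2\rangle=\eta-b$.
Subtracting, we find
\[
b+\big\langle(1-\Gamma')\|\zeta\nabla\theta\|^2\big\rangle\le C\Lambda^{-1/180}.
\]
So the intense regions dissipate almost nothing. Now
$z\le\|\zeta\partial_xw\|^2\le\|\zeta\nabla\theta\|^2$, which bounds
$\langle(1-\Gamma')z\rangle$. Also
$\langle\Gamma'z\rangle\le M^{1/2}a\le C\Lambda^{1/60-1/9}$. Adding the two
parts gives $\langle w^2\rangle+b\le C\Lambda^{-1/180}$, and hence
\begin{equation}
\sum_{n\ne0}\frac{D_{\bf k}}{k^2}\le\langle w^2\rangle+b\le C\Lambda^{-1/180} .
\label{eq:waves}
\end{equation}

The second use determines the dissipation of the parallel modes. Let $\mu$ be
any even real measure with $\|\mu\|_1\le1$ and $\|\mu''\|_1<\infty$. The
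binomial series gives $(1\pm\hat\mu/2)^{1/2}=1+\hat\varphi$, where
\[
\varphi=\sum_{j\ge1}\binom{1/2}{j}\left(\pm\tfrac12\right)^j\mu^{*j} .
\]
The moduli of the coefficients add up to $1-2^{-1/2}$, so that
$\|\varphi\|_1\le1$ and $\|\varphi''\|_1\le\|\mu''\|_1$. The measure
$\kappa=p_{R^2}-\varphi+p_{R^2}*\varphi$ then has the properties listed in
Table~\ref{table1}. Denote the error in that column by $\epsilon_\Lambda$.
Since $\Gamma'\le1$ and $b_{\bf k}\ge0$, (\ref{eq:local}) implies
\[
\sum_{n\ne0}{\cal T}_{\bf k}+\sum_{l\ne0}(1-\hat\kappa)^2\,{\cal T}_{(0,l)}
\ge-\epsilon_\Lambda .
\]
We subtract $\sum{\cal T}_{\bf k}=0$ and write
$(1-\hat\kappa)^2-1=\pm\hat\mu/2-\vartheta$, where
$0\le\vartheta\le3e^{-R^2l^2}$. Because
${\cal T}_{\bf k}\ge-\eta_{\bf k}$, (\ref{eq:low}) gives
\[
\pm\frac12\sum_{l\ne0}\hat\mu(l)\,{\cal T}_{(0,l)}
\ge-\epsilon_\Lambda-\sum_{l\ne0}\vartheta(l)\,\eta_{(0,l)}
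\ge-\epsilon_\Lambda-C/R .
\]
This holds with either sign, and therefore
\begin{equation}
\Big|\sum_{l\ne0}\hat\mu(l)\left(D_{(0,l)}-\eta_{(0,l)}\right)\Big|
\le C(1+\|\mu''\|_1)\,\Lambda^{-\gamma} .
\label{eq:zonal}
\end{equation}

We can now return to (\ref{eq:S3}). By (\ref{eq:G}) and (\ref{eq:waves}), the
terms $D_{\bf k}$ with $n\ne0$ contribute at most
$3r\sum_{n\ne0}D_{\bf k}/k^2\le Cr\Lambda^{-\gamma}$. By (\ref{eq:mu}) and
(\ref{eq:zonal}), all the terms with $n=0$ together contribute at most
$C(r^3+r)\Lambda^{-\gamma}$. The remaining terms are the sum in
(\ref{eq:main}), which is thus proved.

For the fluxes, (\ref{eq:waves}) again removes the $D_{\bf k}$ with $n\ne0$.
The estimate (\ref{eq:zonal}) applies, after normalization, to every smooth
even function of compact support. We enclose the weights $1_{|l|\le k}$ and
$l^{-2}1_{k<|l|\le K}$ between two such functions, and use $D_{\bf k}\ge0$ and
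$\eta_{(0,l)}\le C/L_y$. The modes with $|l|>K$ contribute at most $2\eta/K^2$
to $\Pi_E$. Letting $\Lambda\to\infty$ and then $K\to\infty$ gives
(\ref{eq:fluxes}) and completes the proof of the theorem.

The width of the box may be increased after the limit $\Lambda\to\infty$ has
been taken. In the original units, the sum in (\ref{eq:main}) then tends to
\begin{equation}
S_3(r)=\frac{r^3}{8}\int\frac{d^2k}{(2\pi)^2}\,\hat\Phi({\bf k})\,G(kr) ,
\label{eq:ideal}
\end{equation}
and $\eta_*$ tends to the whole enstrophy input. This is the ideal curve of
Refs.~\cite{bernard,XB}. By (\ref{eq:S3}) and the positivity of $D_{\bf k}$ and
$G$, it is also the largest value of $S_3$ that the forcing allows in a large
box.

A Gaussian correlation injects the same energy in every octave above $\ell_f$.
For this forcing the flux in the inverse law therefore grows logarithmically
with $r$, until it saturates at $\varepsilon_*$ for $r\sim L_x$. One may instead
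take a smooth narrow-band forcing and add to it a Gaussian component of
arbitrarily small amplitude, which is enough to satisfy (\ref{eq:tail}). The
limiting curve is linear in $\hat\Phi$. If that amplitude is sent to zero after
$\Lambda\to\infty$ and before $L_x\to\infty$, we obtain (\ref{eq:ideal}) for
the band alone. The two laws then hold on either side of $\ell_f$, with the
full $\varepsilon$ and $\eta$ of the band.

The limits of the result should be stated as well. Condition (\ref{eq:tail})
makes the energy input into the longest parallel modes grow without bound with
$L_y$. This input builds the shear, and it does not enter $\varepsilon_*$. In
particular $\nu\langle\omega^2\rangle$ diverges by (\ref{eq:shear}), so the
laws hold here although the hypothesis of Ref.~\cite{BCPW} fails. We have not
proved them for a square box, for a strictly band-limited forcing, or for
$\nu\to0$ at fixed $\Lambda$. Nor do we obtain the spectra $k^{-5/3}$ and
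$k^{-3}$. On the contrary, (\ref{eq:waves}) shows that the energy of the modes
with $k_x\ne0$ vanishes while the fluxes stay finite. The two Kolmogorov laws
thus do not imply Kraichnan's spectra.

To conclude, the simultaneous validity of the two laws, which was seen
numerically over narrow ranges, is a theorem in a long box for the same
equation and the same Gaussian-correlated forcing. It holds in the stationary
and the quasi-stationary regimes, with the exact coefficients $1/8$ and $3/2$,
over ranges of unbounded extent. The remaining problem is to prove it when the
large-scale flow has to be sustained by the inverse flux alone.

\end{document}
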